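# Spinorial cohomology in eleven dimensions for superfields of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract:** The two spinorial complexes of $D=11$ supergravity belong to a family with one member for each Lorentz representation. For symmetric traceless tensors of any rank $k$ we calculate the zero-mode cohomology exactly, with no assumption on ranks and no computer. For every representation we calculate the cohomology at massive momentum, and so determine which complexes are on shell. They form four infinite series and contain massless supermultiplets of arbitrarily high spin. The case $k=2$ shares the reflection symmetry of the supergravity complexes and describes a system with highest spin 3, whose massless spectrum we find.

## 1. Introduction

We study the $D=11$ spinorial complex of a superfield in an arbitrary Lorentz representation. Cederwall, Nilsson and Tsimpis [1] introduced the scalar and vector cases, which belong to the super-3-form and the super-vielbein. They tabulated the zero-mode cohomologies assuming "maximal propagation" of representations, settled the remaining ambiguities by guessing, and noticed that the tables are symmetric under a reflection.

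Both complexes have since been formulated with pure spinors [2,3], the vector one by means of a shift symmetry [3,4]. Building on ref. [5], Movshev desingularised the pure spinor space over the Grassmannian of null planes, and he confirmed the 3-form table with Macaulay2 [6]. Zero modes are now understood as minimal free resolutions, and the reflection as Cohen–Macaulay duality [7]. The general relation between modules and multiplets is developed in refs. [8,9], and infinite families have been worked out in $D=6$ [10]. We know of no such family in $D=11$.

We obtain three results.

1. A closed formula for the zero modes of all complexes
$$r_n=\bigoplus_{2i+j=n}(k\,i\,0\,0\,j),\qquad k=0,1,2,\dots\tag{1.1}$$
The values $k=0,1$ give the tables of ref. [1], for which only the derivation is new.
2. The cohomology at $p^2\neq0$ for every Lorentz representation, and the complete list of on-shell complexes.
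3. The massless spectrum for $k\le2$, and a massless supermultiplet in every member of three of the four on-shell series.

The method is to write the complexes over the quadric of null directions. It combines the geometric technique for syzygies [11] with integrability along super-null lines [12]. Everything is linearised and complexified.

## 2. The complexes and their zero modes

We write Dynkin labels without commas and weights in an orthonormal basis with commas. A Spin(11) highest weight is $\mu=(\mu_0;\mu_1,\dots,\mu_4)$. The last four entries form a Spin(9) weight $\bar\mu$.

Let $P_n$ be the polynomials of degree $n$ in a commuting spinor $\lambda$. The highest weights in $V_\mu\otimes P_n$ have first entry at most $\mu_0+n/2$. Define $r_n(\mu)$ as the quotient by all multiples of $\lambda\Gamma^a\lambda$ and by all irreducible components whose first entry is smaller than this. Multiplication by $\lambda$ descends to the quotient, so
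$$\Delta=\lambda^\alpha D_\alpha,\qquad \{D_\alpha,D_\beta\}=2p_a\Gamma^a_{\alpha\beta},$$
is a differential on $r_\bullet(\mu)\otimes\wedge\theta$. For the vector, the second quotient is the shift symmetry of ref. [3].

Let $Q^9$ be the quadric of null directions $v$. We denote by $E(x;\nu)$ the irreducible homogeneous bundle whose sections are $V_{(x;\nu)}$ when that weight is dominant, and put $E_\mu=E(\mu_0;\bar\mu)$ and ${\cal O}(1)=E(1;0)$. The spinors annihilated by $v_a\Gamma^a$ form the rank 16 bundle ${\cal S}=E(-\frac12;\frac12,\frac12,\frac12,\frac12)$. On it
$$\lambda\Gamma^a\lambda=q(\lambda)\,v^a,\tag{2.1}$$
where $q$ is the Spin(9)-invariant quadratic form.

Bott's theorem [13] reads as follows. Put $y=x+\frac92$ and $b_i=\nu_i+\frac92-i$.

- If $y=0$ or $|y|$ equals some $b_i$, then $E(x;\nu)$ has no cohomology.
- Otherwise let $r$ be the number of $b_i$ exceeding $|y|$. The cohomology is one irreducible module, in degree $r$ for $y>0$ and in degree $9-r$ for $y<0$. Its highest weight plus $(\frac92,\dots,\frac12)$ is the decreasing rearrangement of $(|y|,b_1,\dots,b_4)$.

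All components of $E_\mu\otimes{\rm Sym}^n{\cal S}^*$ are dominant, so there is no higher cohomology. The fibre is the eigenspace of $V_\mu\otimes P_n$ with the largest first weight. With eq. (2.1) this gives
$$r_n(\mu)=H^0\big(Q^9,E_\mu\otimes({\rm Sym}\,{\cal S}^*/q)_n\big).\tag{2.2}$$
Under Spin(9), ${\rm Sym}^n{\bf16}$ is multiplicity-free, and its quotient by $q$ is $\bigoplus_{2i+j=n}(i\,0\,0\,j)$. Hence $\mu=(k;0)$ gives eq. (1.1).

Now take $\mu=(k;0)$ and $p=0$. Let ${\cal H}^n_d(k)$ be the cohomology at order $\lambda^n\theta^{d-n}$. The Koszul complex $\wedge\theta\otimes{\rm Sym}\,{\cal S}^*$ is quasi-isomorphic to its subalgebra $\wedge{\cal S}^\perp\cong\wedge{\cal S}$. For $k\ge-1$ the bundles ${\rm Sym}^n{\cal S}^*(k)$ have no higher cohomology. So, before we divide by $q$, the zero modes are
$$B^n_d(k)=H^n\big(Q^9,\wedge^d{\cal S}(k)\big)=\bigoplus_{V_\nu\subset\wedge^d{\bf16}}H^n\big(Q^9,E(k-\tfrac d2;\nu)\big).\tag{2.3}$$
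These are read off from Bott's theorem and appendix B. Since $\wedge^d{\bf16}$ is multiplicity-free, each irreducible module occurs at most once in $\bigoplus_nB^n_d(k)$.

Division by $q$ gives the exact sequence
$$B^{n-2}_{d-2}(k+1)\xrightarrow{\ \omega\ }B^n_d(k)\to{\cal H}^n_d(k)\to B^{n-1}_{d-2}(k+1)\xrightarrow{\ \omega\ }B^{n+1}_d(k).\tag{2.4}$$
Here $\omega$ is the cup product with the class of $q$ in $H^2(\wedge^2{\cal S}(-1))$. This class is non-zero, because ${\cal S}^*(-1)$ has no sections.

**Theorem 1.** *For every $k\ge0$ the map $\omega$ has maximal rank on each isotypic component. Thus*
$${\cal H}^n_d(k)=\big[B^n_d(k)\ominus B^{n-2}_{d-2}(k+1)\big]_+\oplus\big[B^{n-1}_{d-2}(k+1)\ominus B^{n+1}_d(k)\big]_+,\tag{2.5}$$
*where $[\ ]_+$ discards negative multiplicities. For $k\le2$, moreover,*
$${\cal H}^n_d(k)\cong{\cal H}^{7-2k-n}_{16-2k-d}(k).\tag{2.6}$$

We prove the reflection first, since it halves the work for small $k$.

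*The reflection.* Let $G$ be the 15-dimensional Grassmannian of null planes $\Pi$, with canonical bundle ${\cal O}(-8)$. Let $L$ be the rank 8 bundle of spinors annihilated by $\Pi$. Its annihilator $L^\perp$ has rank 24 and determinant ${\cal O}(-4)$.

The bundle ${\rm Sym}^k\Pi^*(-m)\otimes{\rm Sym}^nL^*$ has the components $(k\ \ i{-}m\ \ 0\,0\,j)$ with $2i+j=n$. For $m=0$ its sections are again $r_n$. The multiplication by $\lambda$ is the same as before, since each of these components occurs only once in $V_{(k;0)}\otimes P_n$. Therefore
$${\cal H}^n_d(k)=H^n(G,\wedge^dL^\perp\otimes{\rm Sym}^k\Pi^*).$$

A component $(k\ {-t}\ 0\,0\,j)$ is acyclic for $t=1,2,3$ and for $t=k+2,k+3,k+4$. When $k\le2$, these values cover all of $1\le t\le k+4$. For $m=k+4$ there is then no higher cohomology, and the sections are exactly those for $m=0$ multiplied by the $(k+4)$th power of the invariant quadratic form on $L$. So we also have
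$${\cal H}^n_d(k)=H^{n+2k+8}\big(G,\wedge^{d+2k+8}L^\perp\otimes{\rm Sym}^k\Pi^*(-k-4)\big).$$
The Serre dual of the first expression is $H^{15-n}(G,\wedge^{24-d}L^\perp\otimes{\rm Sym}^k\Pi^*(-k-4))$. Comparing with the second gives eq. (2.6).

*The possible cancellations.* Consider first the range $k\ge3$, together with $k\le2$, $d\le8-k$. In this range every contribution to eq. (2.3) has $y>0$.

Suppose that a module $W$ with highest weight $(w_0,\dots,w_4)$ occurs in both $B^r_e(k+1)$ and $B^{r+2}_{e+2}(k)$. Let it come from $\nu'$ in the first and from $\nu$ in the second. Bott's theorem gives $w_r=w_{r+1}=w_{r+2}$ and
$$\nu'_{r+1}=\nu'_{r+2},\qquad\nu=\nu'+\epsilon_{r+1}+\epsilon_{r+2},\qquad k=\tfrac e2+\nu'_{r+1}-r-1.\tag{2.7}$$
By appendix B there are sixteen solutions in our range.

| $k$ | $r$ | $e$ | $\nu'$ |
|---|---|---|---|
| 0 | 0 | 1 | $(\frac12,\frac12,\frac12,\frac12)$ |
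| 0 | 1 | 4 | $(2,0,0,0)$ |
| 0 | 2 | 6 | $(m,1,0,0)$, $m=1,2,3$ |
| 1 | 0 | 2 | $(1,1,0,0)$ |
| 1 | 1 | 5 | $(m,\frac12,\frac12,\frac12)$, $m=\frac32,\frac52$ |
| 2 | 0 | 4 | $(1,1,1,1)$ |
| 3 | 0 | 6 | $(1,1,0,0)$, $(1,1,1,0)$ |
| 3 | 0 | 7 | $(\frac12,\frac12,\frac12,\frac12)$ |
| 3 | 0 | 8 | $(0,0,0,0)$ |
| 4 | 0 | 8 | $(1,1,1,1)$ |
| 4 | 0 | 9 | $(\frac12,\frac12,\frac12,\frac12)$ |
| 5 | 0 | 10 | $(1,1,0,0)$ |

*Table 1. The cases in which $\omega$ must be shown not to vanish.*

*Reduction to Grassmann algebra.* Let $\mathfrak n\cong\mathbb C^9$ be the abelian algebra of null rotations, with $n_i$ of weight $\epsilon_i-\epsilon_0$. We use the following form of the theorems of Bott and Kostant [13].

The $W$-component of the cohomology of a completely reducible bundle with fibre $F$ is computed by Levi-equivariant cochains $\wedge^r\mathfrak n\otimes W\to F$. For $r\le4$, the homology $H_r(\mathfrak n,W)$ is irreducible and occurs once in $\wedge\mathfrak n\otimes W$. Its highest weight vector is
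$$z_r=n_1\wedge\dots\wedge n_r\otimes w^{(r)},$$
where $w^{(r)}$ is the extremal vector whose weight has $w_r$ moved to the front.

In this description $\omega$ is the cochain $n_a\wedge n_b\mapsto X_{ab}=\theta\gamma_{ab}\theta$. In the situation of eq. (2.7) we may take $w^{(r+2)}=w^{(r)}$. Let $\alpha$ represent the source class. Then $(\omega\cup\alpha)(z_{r+2})$ is the image, under multiplication, of a highest weight vector of weight $\nu$ in $\wedge^2\mathbb C^9\otimes V_{\nu'}$. That vector is non-zero, since its $n_{r+1}\wedge n_{r+2}$ component is $\pm\alpha(z_r)$.

Therefore $\omega$ is non-zero on $W$ precisely when $X_{ab}V_{\nu'}\subset\wedge^{e+2}{\bf16}$ contains $V_\nu$. Appendix A proves this in all sixteen cases. So eq. (2.5) holds in our range, and for $k\le2$ it gives table 2.

| $d$ | $k=0$ | $k=1$ | $k=2$ |
|---|---|---|---|
| 0 | **0:** (00000) | **0:** (10000) | **0:** (20000) |
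| 1 | • | **0:** (00001) | **0:** (10001) |
| 2 | **1:** (10000) | **1:** (20000) | **0:** (00100) (00010); **1:** (30000) |
| 3 | • | **1:** (00001) (10001) | **1:** (20001) |
| 4 | **2:** (10000) (01000) | **1:** (10000) (00010) | **1:** (01000) (00100) (00002) (10100) (10010) |
| 5 | **2:** (00001) | **2:** (00001) (10001) | **1:** (00001) (10001) (01001) (00101) |
| 6 | **3:** (00000) (00100) (20000) | **2:** (00000) (10000) (20000) (01000) (00100) (00002) | • |
| 7 | **3:** (00001) (10001) | • | |
| 8 | • | | |

*Table 2. The zero modes for $d\le8-k$. Bold numbers give $n$, and a dot means no cohomology. The remaining zero modes follow from eq. (2.6).*

It remains to treat $k\le2$, $d>8-k$. If $\omega$ failed to have maximal rank there, some module would occur in two consecutive degrees $n$ at the same $d$. By eq. (2.6) the same would happen in table 2, and it does not. This completes the proof of theorem 1.

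The columns $k=0$ and $k=1$ reproduce tables 4 and 3 of ref. [1], with dimension $\frac d2-3$ and $\frac d2-1$ respectively. For $k\ge7$ the answer is especially simple. Appendix B shows that $\frac d2+\nu_1\le8$, so $B^n_d(k)=0$ for $n>0$, and only two degrees remain:
$${\cal H}^0_d=\bigoplus V_{(k-d/2;\nu)},\qquad{\cal H}^1_{d+2}=\bigoplus V_{(k+1-d/2;\nu)}.$$
Both sums run over those $V_\nu\subset\wedge^d{\bf16}$ for which the weight is dominant.

## 3. What the cohomologies describe

We now let $\mu$ be arbitrary and fix $p\neq0$. Write ${\cal H}^n(\mu,p)$ for the cohomology of $\Delta$. We call the complex *on shell* if this vanishes whenever $p^2\ne0$.

Put $t=p\cdot v$, and let $Z_p\subset Q^9$ be the divisor $t=0$. By eq. (2.1), $(\lambda D)^2=tq$ on ${\cal S}$. Adjoin an odd variable $\eta$ of degree 1, with coefficients twisted by ${\cal O}(1)$. Then
$$\lambda D+q\,\partial_\eta-t\eta$$
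is a differential on $E_\mu\otimes{\rm Sym}\,{\cal S}^*\otimes\wedge\theta\otimes\wedge\eta$.

Neither $q$ nor $t$ is a zero divisor, so this complex of sheaves has two quasi-isomorphic quotients. The first sets $\eta=q=0$, and by eq. (2.2) it computes ${\cal H}^n(\mu,p)$. The second keeps the coefficient of $\eta$ modulo $t$. In each case the kernel is the cone of an isomorphism.

On $Z_p$ the derivatives along ${\cal S}$ anticommute. They act freely on $\wedge\theta$, because their leading terms are $\partial/\partial\theta$. The second quotient is therefore a Koszul resolution of their joint kernel ${\cal F}$, a bundle of rank $2^{16}$. We obtain
$${\cal H}^n(\mu,p)=H^{n-1}\big(Z_p,{\cal F}\otimes E_\mu(1)\big).\tag{3.1}$$

Let $\mathbb D$ be the smallest massive supermultiplet, of dimension $2^{16}$. Let $\kappa$ run over the Spin(8) weights in $V_{\bar\mu}$,
$$\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\mu_3\ge\kappa_3\ge\mu_4\ge|\kappa_4|.$$

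**Theorem 2.** *For $p^2\ne0$, ${\cal H}^n(\mu,p)$ is $\mathbb D$ tensored with the sum of the following Spin(10) modules:*
$$\begin{array}{lll}
n=1:&(\mu_0-3,\kappa_1,\kappa_2,\kappa_3,\kappa_4),&\kappa_1\le\mu_0-3,\\
n=2:&(\kappa_1-1,\mu_0-2,\kappa_2,\kappa_3,\kappa_4),&\kappa_1\ge\mu_0-1,\ \kappa_2\le\mu_0-2,\\
n=3:&(\kappa_1-1,\kappa_2-1,\mu_0-1,\kappa_3,\kappa_4),&\kappa_2=\mu_0,\ \kappa_3\le\mu_0-1.
\end{array}$$
*It vanishes in other degrees. The complex is on shell if and only if $\mu$ has Dynkin label*
$$(2\,0\,i\,j\,l),\qquad(1\,0\,0\,j\,l),\qquad(0\,1\,0\,j\,l)\qquad\text{or}\qquad(0\,0\,0\,0\,l)\tag{3.2}$$
*for some $i,j,l\ge0$.*

For $p^2\neq0$ the divisor $Z_p$ is a smooth quadric $Q^8$. We have $\wedge\theta=\mathbb D\otimes\mathbb D$, with the supercharges acting on the first factor and the covariant derivatives on the second. On $Q^8$ the bundle ${\cal S}$ is maximal isotropic for the Clifford form. It therefore annihilates a line in $\mathbb D$, whose square is $\det{\cal S}={\cal O}(-8)$. Thus ${\cal F}=\mathbb D\otimes{\cal O}(-4)$.

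The restriction of $E_\mu(-3)$ to $Q^8$ is the direct sum of the irreducible bundles $(\mu_0-3;\kappa)$. Adding the Weyl vector of Spin(10) gives
$$(\mu_0+1,\ \kappa_1+3,\ \kappa_2+2,\ \kappa_3+1,\ \kappa_4).$$
Bott's theorem now yields the list. A summand is acyclic exactly when $\kappa_1=\mu_0-2$, $\kappa_2=\mu_0-1$ or $\kappa_3=\mu_0$.

The $\kappa_i$ range independently over intervals. So all summands are acyclic if and only if one interval consists of the corresponding single value. This means $\mu_1=\mu_2=\mu_0-2$, or $\mu_2=\mu_3=\mu_0-1$, or $\mu_3=\mu_4=\mu_0$, which is eq. (3.2). Theorem 2 is proved.

In particular, the complex (1.1) is on shell exactly for $k\le2$. For $k\ge3$ it carries the single superspin $(k-3,0,0,0,0)$ at $n=1$. Zero modes beyond the degree of the fields thus do not by themselves force a mass shell. For example, $k=3$ is off shell although eq. (2.5) gives $(01100)\subset{\cal H}^2_8(3)$.

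We turn to null $p$. The sixteen non-degenerate supercharges generate a Clifford algebra, whose module is the supergravity multiplet $\Sigma={\bf44}+{\bf84}+{\bf128}$. Hence ${\cal H}^n(\mu,p)=\Sigma\otimes U^n$ for a Spin(9) module $U^n$, the superhelicity.

**Theorem 3.** *For the on-shell complexes (1.1), the non-zero superhelicities are*
$$\begin{array}{ll}
k=0:&U^3=U^4={\bf1},\\
k=1:&U^1=U^2=U^3=U^4={\bf1},\\
k=2:&U^1=U^2={\bf1}\oplus{\bf9}\oplus{\bf16}.
\end{array}$$
*For the first series in eq. (3.2), $U^1$ contains $(1\,i\,j\,l)$. For the second and third, it contains $(0\,0\,j\,l)$.*

Here $Z_p$ is the cone of directions $v=ap+z$, where $z\in\mathbb C^9$ is null. It has depth 8 at its vertex, so removing the vertex does not change $H^i$ for $i\le6$. For $k\le2$ these degrees suffice, since there are no zero modes with $n>7$. What remains is a line bundle over the quadric $Q^7$ of directions $z$, with fibre coordinate $a$.

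Split spinors as $(\alpha,\beta)$, with $\beta=0$ on the kernel of $p_a\Gamma^a$. Then $\wedge\theta=\Sigma\otimes(\wedge{\bf16}\otimes\Sigma)$. The covariant derivatives act on the second factor as $\alpha\cdot\partial_\theta+\gamma(\beta)$, where $\gamma$ is Clifford multiplication. With $\hat z=z_i\gamma^i$, the fibre of ${\cal S}$ at $a\ne0$ consists of the pairs $(\alpha,-\hat z\alpha/a)$. The joint kernel therefore consists of the elements
$$\exp\big(\gamma(\hat z\theta)/a\big)\,\Xi,\qquad\Xi\in\Sigma.$$

For a local section of degree $k+1$, expand $\Xi=\sum_sa^{k+1-s}\Xi_s(z)$. Let ${\cal T}={\rm im}\,\hat z$, an isotropic bundle of rank 8. Let $\Sigma_m\subset\Sigma$ be the subbundle killed by all products of $m+1$ elements of ${\cal T}$. Regularity at $a=0$ says that $\Xi_s\in\Sigma_{k+1-s}$. Hence
$$U^n=\bigoplus_sH^{n-1}\big(Q^7,\Sigma_{k+1-s}(s)\big),\qquad\Sigma_j/\Sigma_{j-1}=\wedge^j{\cal T}^*(-2).\tag{3.3}$$

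Under Spin(7), $\wedge^j{\bf8}\cong\wedge^{8-j}{\bf8}$ equals ${\bf1}$, ${\bf8}$, ${\bf7}+{\bf21}$, ${\bf8}+{\bf48}$ and ${\bf1}+{\bf7}+{\bf27}+{\bf35}$ for $j=0,\dots,4$. Bott's theorem gives the cohomology of $\wedge^j{\cal T}^*(s-2)$. In the table, subscripts denote the cohomological degree.

| $s$ | range of $j$ | non-zero cohomology |
|---|---|---|
| 3 | $j=0$ | ${\bf9}_0$ |
| 2 | $j\le1$ | $j=0$: ${\bf1}_0$; $j=1$: ${\bf16}_0$ |
| 1 | $j\le2$ | none |
| 0 | $j\le3$ | $j=2$: ${\bf1}_1$; $j=3$: ${\bf16}_1$ |
| −1 | all | $j=2$: ${\bf1}_2$; $j=4$: ${\bf1}_1+{\bf9}_1$; $j=5$: ${\bf16}_1$; $j=7$: ${\bf16}_0$; $j=8$: ${\bf9}_0$ |
| −2 | $j\le5$ | none |
| −3 | all | $j=4$: ${\bf1}_3$; $j=6$: ${\bf1}_2$ |
| −4, −5, −6 | $j\ge2-s$ | none |

*Table 3. Contributions to eq. (3.3).*

Terms with $s\le-7$ have only $H^7$. For $-6\le s\le-1$ the bundle $\Sigma(s)$ is acyclic, so $\Sigma_m(s)$ has the cohomology of $(\Sigma/\Sigma_m)(s)$ shifted by one degree. This removes $s=-4,-5,-6$. For $k=2$ it also removes the singlets at $s=-1$ and $s=-3$, since the quotients contain none. Adding up the remaining entries with $j\le k+1-s$ gives the first statement.

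For general $\mu$, grade the sections by the boost along $p$, combined with the scaling that gives both $a$ and $\theta\in{\bf16}$ weight 1. The part of lowest weight is the lowest weight part of the restriction to $a=0$. There ${\cal F}$ contributes $\Sigma\otimes{\cal O}(-2)$, and $E_\mu(1)$ contributes the irreducible bundle $(\mu_0+1;\mu_2,\mu_3,\mu_4)$ on $Q^7$. So $U^1$ contains $(\mu_0-1,\mu_2,\mu_3,\mu_4)$ whenever this weight is dominant. That proves the second statement.

For $k=2$, table 2 has the form of a Batalin–Vilkovisky multiplet, with ghosts at $n=0$, fields at $n=1$, and their antifields at $n=2,3$. The fields begin with a spin-3 tensor (30000) and a spin-$\frac52$ fermion (20001). The spin-3 field lies at $d=2$ and its antifield at $d=10$, so a kinetic operator between them has four derivatives. We make no claim about unitarity or interactions. We have also not determined the rank of $\omega$ for general $\mu$.

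## Appendix A: The sixteen products

Realise ${\bf16}$ as the Fock space of four oscillators, with basis
$$\rho=|0\rangle,\quad\phi_i=a_i^\dagger\rho,\quad\psi_{ij}=a_i^\dagger a_j^\dagger\rho,\quad\varepsilon_{lijk}\chi^l=a_i^\dagger a_j^\dagger a_k^\dagger\rho,\quad\sigma=a_1^\dagger a_2^\dagger a_3^\dagger a_4^\dagger\rho.$$
We regard these as Grassmann generators. Put
$$\tilde\psi^{ij}=\tfrac12\varepsilon^{ijkl}\psi_{kl},\quad\partial_{ij}=\partial/\partial\tilde\psi^{ij},\quad x_n=\chi^a\partial_{an},\quad K=\chi^a\chi^b\partial_{ab},$$
$$\xi_i=\psi_{ij}\chi^j,\quad u=\chi^i\chi^j\psi_{ij},\quad\Omega=\chi^1\chi^2\chi^3\chi^4,$$
and let $\Psi$ be the product of all six $\psi$'s. Then $K^2=0$ and $\{K,\tilde\psi^{ij}\}=2\chi^i\chi^j$.

The operators $a_n^\dagger$ and $a_i^\dagger a_j^\dagger$ act as
$$E_n=\sigma\frac\partial{\partial\chi^n}+x_n+\psi_{nj}\frac\partial{\partial\phi_j}+\phi_n\frac\partial{\partial\rho},\qquad E_{ij}=\sigma\partial_{ij}+\varepsilon_{lijk}\chi^l\frac\partial{\partial\phi_k}+\psi_{ij}\frac\partial{\partial\rho}.$$
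Their joint kernel $I$ is an algebra. It contains one irreducible $gl(4)$ module of highest weight $\nu$ for each Spin(9) constituent $V_\nu$. The components of $X_{ab}$ lying in $I$ are
$$\tilde X^{ij}=\sigma\tilde\psi^{ij}+\chi^i\chi^j,\qquad X_{12}=\tilde X^{34}.$$
It suffices to show that multiplication by $\tilde X$ takes the $gl(4)$ type $\nu'$ to the type $\nu$.

*Symbols.* With $N_\chi$ and $N_\psi$ the number operators, direct substitution gives
$$\chi^nE_n+\tfrac12\tilde\psi^{ij}E_{ij}=-\sigma(N_\chi+N_\psi)-K+\chi^n\phi_n\frac\partial{\partial\rho}.$$
It follows that every $v\in I$ of degree $e$ satisfies
$$v\equiv(\sigma+K/e)f\mod(\phi,\rho)$$
for some $f(\chi,\psi)$, which we call its symbol. The symbol of $\sigma v$ is $Kf/e$. The symbol of $e\tilde X^{ij}v$ is
$$(e+2)\chi^i\chi^jf-K\tilde\psi^{ij}f.\tag{A.1}$$
Applying $K$ to eq. (A.1) gives $(e+2)\chi^i\chi^jKf$. If this is non-zero in the required channel, the test succeeds for both $v$ and $\sigma v$.

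The operators $\hat x_n=x_n+\phi_n\partial/\partial\rho$ are commuting root vectors of $so(10)$. They preserve $I$ and act on symbols as $x_n$. A $gl(4)$-highest vector of $I$ that they annihilate is $so(10)$-highest. So if a Spin(10) constituent contains a non-zero element of $I$ with vanishing symbol, its highest weight vector has vanishing symbol too.

The highest weight vectors of (02000), (11001), (20100) and (30010), in degrees 4, 5, 6 and 7, are obtained from $\sigma\chi^3\chi^4\psi_{12}$ by multiplying successively by $1$, $\chi^2$, $\psi_{13}$ and $\psi_{14}$. Their symbols are non-zero. The following symbols are therefore non-zero, and they are fixed up to scale by their $gl(4)$ type:

| $e$ | $\nu'$ | symbol |
|---|---|---|
| 4 | $(2,0,0,0)$ | $T_{ij}=\psi_{ik}\tilde\psi^{kl}\psi_{lj}$ |
| 5 | $(\frac32,\frac12,\frac12,\frac12)$ | $T_{ij}\chi^j$ |
| 6 | $(1,1,0,0)$ | $\partial_{ij}\Psi$ |
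| 7 | $(\frac12,\frac12,\frac12,\frac12)$ | $\Psi$ |

The tensor $T$ is symmetric, with $T_{11}=6\psi_{12}\psi_{13}\psi_{14}$ and $KT_{ij}=-6\xi_i\xi_j$.

*The cases $r=0$.* Here we need $X_{12}v\ne0$ for the highest weight vector $v$.

- For $e=1,2,4$ take $v=\sigma$, $X_{12}$ and $\sigma u+6\Omega$. The products are $\sigma\chi^3\chi^4$, $2\sigma\psi_{12}\chi^3\chi^4$ and $8\sigma\Omega\psi_{12}$.
- For $e=6$ and $(1,1,0,0)$, eq. (A.1) gives $8\chi^3\chi^4\partial_{12}\Psi$.
- For $e=6$ and $(1,1,1,0)$, take $f=(x_1\partial_{23}+x_2\partial_{31}+x_3\partial_{12})\Psi$. Then $\tilde\psi^{34}f=\chi^4\partial_{12}\Psi$, and the coefficient of $\chi^1\chi^3\chi^4\partial_{12}\partial_{13}\Psi$ in eq. (A.1) is $-16-2=-18$.
- For $e=7$ we have $\chi^3\chi^4K\Psi=2\Omega\partial_{12}\Psi\ne0$. This also settles $e=8$, $(1,1,1,1)$, whose vector is $\sigma v$.

The three remaining sources are $\Phi$, $\sigma\Phi$ and $X_{12}\Phi$, where $\Phi$ is the invariant in $\wedge^8{\bf16}$. Since $X_{12}\sigma$ divides $X_{12}^2$, all three cases follow from $X_{12}^2\Phi\neq0$.

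Let $S_0$ be the span of the eight generators whose first two weights have opposite signs. It is an eigenspace of $\gamma^{1234}$. Its volume form shares no factor with $X_{12}^2$, so it is enough to show that this volume form occurs in $\Phi$.

We use Berger's formula [14], $\Phi=\int_{S^8}{\rm vol}(\ell_n)\,dn$, where $\ell_n\subset\mathbb R^{16}$ is the $+1$ eigenspace of $n_a\gamma^a$. The coefficient we want is the integral of the determinant of the orthogonal projection $\ell_n\to S_0$. A spinor in the kernel of that projection is annihilated by $\sum_{a\le4}n_a\gamma^a$, since this part anticommutes with $\gamma^{1234}$. That forces $n_1=\dots=n_4=0$. The complement of this four-sphere in $S^8$ is connected, so the determinant has constant sign there and the integral is non-zero.

*The cases $r=1$.* The channel is the contraction of one index of $\tilde X^{ij}$ with the source. For $e=4$,
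$$\chi^i\chi^jKT_{jl}=12\,\Omega\,\tilde\psi^{ij}\psi_{lj}\neq0.$$
This also settles $e=5$, $m=\frac52$, whose vector is $\sigma v$.

For $e=5$, $m=\frac32$, put $f_j=T_{jl}\chi^l$. Then $\chi^i\chi^jf_j=0$ by the symmetry of $T$. So eq. (A.1) becomes
$$\tilde\psi^{ij}Kf_j=6\tilde\psi^{ij}\xi_ju=-2\,\varepsilon_{nabc}\chi^a\chi^b\chi^c\,(\tilde\psi\psi\tilde\psi)^{in}.$$
This is non-zero, because $\tilde\psi\psi\tilde\psi$ is the analogue of $T$ with upper indices.

*The cases $r=2$.* Introduce commuting parameters $t^i$, and put $h=t^nx_n$ and $\tau_j=t^i\partial_{ij}$. The source $(m,1,0,0)$ has symbols $h^{m-1}\tau_j\Psi$. The channel is the contraction of $\tilde X^{jk}$ with
$$F_{jk}=\frac\partial{\partial t^k}\big(h^{m-1}\tau_j\big)=h^{m-1}\partial_{kj}+(m-1)h^{m-2}x_k\tau_j.$$
From $\chi^j\tau_j=-h$ and $\chi^kx_k=-K$ we get $\chi^j\chi^kF_{jk}=-mKh^{m-1}$. Next we use $\tilde\psi^{jk}\Psi=0$ together with
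$$[\tilde\psi^{jk},h]=\chi^kt^j-\chi^jt^k,\qquad[\tilde\psi^{jk},x_k]=-3\chi^j,\qquad\{\tilde\psi^{jk},\tau_j\}=-3t^k.$$
These give
$$\tilde\psi^{jk}F_{jk}\Psi=\big[-2(7-m)+(m-1)(m-2)\big]h^{m-1}\Psi.$$
So eq. (A.1) becomes
$$(12-7m-m^2)\,Kh^{m-1}\Psi.$$
The coefficient equals $4$, $-6$ and $-18$ for $m=1,2,3$. For $t=(1,0,0,0)$, the part of $Kh^{m-1}\Psi$ containing $\chi^1$ is $-2\chi^1x_1^m\Psi$, which is non-zero for $m\le3$. This completes table 1.

## Appendix B: The exterior algebra of the Spin(9) spinor

The Spin(10) content of $\wedge^d{\bf16}$ is that of ref. [15], also listed in ref. [1]. The Spin(9) content follows by the interlacing rule. An entry $a..b$ runs in integer steps, and $\wedge^{16-d}\cong\wedge^d$ under Spin(9).

| $d$ | Spin(10) | Spin(9) highest weights |
|---|---|---|
| 0 | (00000) | $(0,0,0,0)$ |
| 1 | (00010) | $(\frac12,\frac12,\frac12,\frac12)$ |
| 2 | (00100) | $(1,1,0..1,0)$ |
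| 3 | (01001) | $(\frac32,\frac12..\frac32,\frac12,\frac12)$ |
| 4 | (10002), (02000) | $(1..2,1,1,1)$, $(2,0..2,0,0)$ |
| 5 | (00003), (11001) | $(\frac32,\frac32,\frac32,\frac32)$, $(\frac32..\frac52,\frac12..\frac32,\frac12,\frac12)$ |
| 6 | (01002), (20100) | $(2,1..2,1,1)$, $(1..3,1,0..1,0)$ |
| 7 | (10101), (30010) | $(\frac32..\frac52,\frac32,\frac12..\frac32,\frac12)$, $(\frac12..\frac72,\frac12,\frac12,\frac12)$ |
| 8 | (00200), (20011), (40000) | $(2,2,0..2,0)$, $(1..3,1,1,0..1)$, $(0..4,0,0,0)$ |
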